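\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rrpp}{\rr_{>0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kt}{\mathcal{K}^{\mathrm{t}}}
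\newcommand{\Kdt}{\mathcal{K}^{\mathrm{dt}}}
\newcommand{\Kot}{\mathcal{K}^{\mathrm{ot}}}
\newcommand{\Khj}{\mathcal{K}^{\mathrm{hj}}}
\newcommand{\Feq}{\mathcal{F}^{\mathrm{eq}}}
\newcommand{\Fhj}{\mathcal{F}^{\mathrm{hj}}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Converses to the Horn--Jackson theorem:\\ when stable reaction systems are toric in disguise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Toric (complex-balanced) mass-action systems dissipate an entropy-like function and are therefore stable. Much recent work enlarges this class by looking for toric systems in disguise. We determine how far that idea reaches once changes of time and of coordinates are allowed. We characterize exactly the polynomial vector fields that become toric after multiplication by a polynomial with nonnegative coefficients, and we derive two converses to the theorem of Horn and Jackson. First, for every weakly reversible network and almost all rate constants, a Horn--Jackson function is nonincreasing if and only if the system is toric up to such a change of time. Second, consider a network that is strongly connected, or strongly endotactic without conservation laws. Then a stoichiometric class contains a linearly stable, globally attracting equilibrium if and only if the system on that class is toric up to a rational change of coordinates and time. For classes of dimension five, the second result needs one auxiliary species.
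\end{abstract}

\section{Introduction}

A reaction network $G$ with rate constants $\kappa$ defines a polynomial differential equation $\dot x=f_{(G,\kappa)}(x)$ on the positive orthant. The main stability theorem for these equations goes back to Horn and Jackson \cite{HJ}. Suppose that there is a vertex-balanced equilibrium $x^*$, in which case the system is called \emph{toric} or \emph{complex-balanced}. Then the Horn--Jackson function
\begin{equation}\label{eq:L}
L(x)=\sum_{i=1}^n x_i\bigl(\log\tfrac{x_i}{x_i^*}-1\bigr)
\end{equation}
decreases along solutions, and each positive stoichiometric class contains exactly one equilibrium. This equilibrium is linearly stable \cite{Fei}. That it attracts its whole class is the global attractor conjecture, which follows from the persistence theorem announced in \cite{OAI}; see also \cite{Cra}. We do not use these last two works.

Unless the deficiency is zero, vertex balance imposes equations on $\kappa$, so the \emph{toric locus} $\Kt(G)$ has measure zero. However, the same vector field may be toric on another network \cite{CJY}. The rate constants for which this happens form the \emph{disguised toric locus} $\Kdt(G)$ \cite{BCS}. Boros, Craciun, Henriksson, Jin and Rojas La Luz \cite{BCHJR} showed how to compute it from a polyhedral cone of fluxes, and M\"uller, Deshpande and Regensburger \cite{MDR} simplified the computation further. The examples in \cite{BCHJR} show that $\Kdt(G)$ often has positive measure. They also show that it misses many globally stable systems, and \cite[Section~8]{BCHJR} raises the problem of describing the larger set obtained by allowing changes of coordinates.

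The underlying question is whether vertex balance is just one sufficient condition for stability, or whether a toric system can be found behind every stable one. We prove that, for the main classes of networks, the second alternative holds.

We begin with changes of time. Call a system \emph{orbitally toric} if $p\,f_{(G,\kappa)}$ is the vector field of a toric system for some nonzero polynomial $p$ with nonnegative coefficients. Let $\Kot(G)$ be the set of such $\kappa$. Let $\Khj(G)$ be the set of $\kappa$ for which \eqref{eq:L}, for some choice of $x^*$, is nonincreasing along all positive solutions. Then
\[
\Kt(G)\subseteq\Kdt(G)\subseteq\Kot(G)\subseteq\Khj(G).
\]
We say that $G$ satisfies (SE) if it is strongly endotactic and its source vertices lie in one coset of the stoichiometric subspace $\cS$. This covers all strongly connected networks, all strongly endotactic networks without conservation laws, and all the examples in \cite[Section~7]{BCHJR}.

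\begin{maintheorem}[Theorems~\ref{thm:wr} and~\ref{thm:se}]\label{thmA}
Let $G$ be a network.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $G$ is weakly reversible, then $\Khj(G)\setminus\Kot(G)$ has Lebesgue measure zero.
\item If $G$ satisfies {\rm(SE)}, then $\kappa\in\Kot(G)$ if and only if there is an $x^*$ such that, on the class of $x^*$, the derivative $\dot L$ is negative away from $x^*$ and has a negative definite Hessian at $x^*$. Moreover, $\Kot(G)$ is open.
\end{enumerate}
\end{maintheorem}

In particular, on a strongly connected network of any deficiency, every small perturbation of the rate constants of a toric system gives a system with exactly the orbits of some toric system.

Next we allow changes of coordinates. Call a system \emph{rationally toric} on a positive stoichiometric class $\cP$ if
\begin{equation}\label{eq:rt}
D\Phi(x)\,g(x)=r(x)\,f_{(G,\kappa)}(\Phi(x))\qquad\text{for all }x\in\cP.
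\end{equation}
Here $g$ is the vector field of a toric system with stoichiometric subspace $\cS$, the map $\Phi$ is a diffeomorphism of $\cP$, the function $r$ is positive, and both $\Phi$ and $r$ are given by rational functions whose denominators do not vanish on $\cP$. Under (SE), our second result solves the problem from \cite{BCHJR} for this class of transformations.

\begin{maintheorem}[Theorem~\ref{thm:rational}]\label{thmB}
Let $G$ satisfy {\rm(SE)}, with $\dim\cS\ne5$. Then $(G,\kappa)$ is rationally toric on $\cP$ if and only if $\cP$ contains a linearly stable equilibrium that attracts all of $\cP$.
\end{maintheorem}

The restriction on the dimension comes from Cerf's pseudo-isotopy theorem. It disappears if one auxiliary species is allowed (Remark~\ref{rem:five}).

\begin{example}\label{ex:running}
Consider the partly reversible square $\mathsf0\to\X_1\rightleftarrows\X_1+\X_2\to\X_2\rightleftarrows\mathsf0$ of \cite{BCHJR}. Give the reactions $\X_1\to\X_1+\X_2$ and $\X_2\to\mathsf0$ the rate constant $k$, and the others the rate constant $1$. The vector field is
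\[
f(x)=\bigl(1-x_1x_2,\;\;1-x_1x_2+k(x_1-x_2)\bigr).
\]
The first two entries of the following table come from \cite{BCHJR}, where it is also observed that $L$ is not a Lyapunov function for $k>8$. The rest is verified in Section~\ref{sec:square}.
\begin{center}
\begin{tabular}{ccccc}
toric & disguised toric & orbitally toric & $L$ nonincreasing & rationally toric\\ \hline
$k=2$ & $k\le2$ & $k<8$ & $k\le8$ & all $k$
\end{tabular}
\end{center}
For instance, when $k=3$, the field $(1+x_2)f$ is generated by the four cycles
\begin{gather*}
\mathsf0\rightleftarrows\X_2,\qquad \mathsf0\to\X_1\to\X_1+2\X_2\to2\X_2\to\mathsf0,\\
\X_1+\X_2\rightleftarrows\X_1+2\X_2,\qquad \X_2\to\X_1\to\X_1+\X_2\to2\X_2\to\X_2,
\end{gather*}
with all rate constants equal to $1$. The case $k=8$ shows that the null set in Theorem~\ref{thmA}(a) need not be empty.
\end{example}

Both theorems rest on Theorem~\ref{thm:criterion}, a necessary and sufficient condition for an arbitrary polynomial vector field to be orbitally toric. It requires no assumption on the network and no genericity.

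It is well known that vertex balance is not necessary for the decrease of $L$; see \cite{HJ,GK}. Earlier work on transformations of toric systems treats linear conjugacy \cite{JS} and affine maps of the network \cite{HSSY}. Yu \cite{Yu} studied the global stability of perturbed toric systems. Multiplication by a scalar polynomial was used in \cite{BCY} for a different purpose, namely to create curves of equilibria. On the dynamical side, globally stable systems are known to be conjugate to linear ones by homeomorphisms \cite{GSW,KS}, and dimension five is exceptional for the smoothness statements there as well. By contrast, \eqref{eq:rt} is an identity between rational functions.

Theorem~\ref{thm:criterion} is an analogue for vector fields of the theorems of P\'olya \cite{Pol} and Handelman \cite{Han} on polynomials that have a multiple with nonnegative coefficients. The local-to-global scheme of its proof is modeled on \cite{EMT} and on the use of order units in \cite{BSS}. We analyze directions at infinity with the tiers and jets of \cite{And,GMS}.

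\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes terminology and proves three known lemmas. Section~\ref{sec:criterion} states the criterion and proves that it is necessary, and Section~\ref{sec:suff} proves that it is sufficient. Theorems~\ref{thmA} and~\ref{thmB} are derived in Sections~\ref{sec:locus} and~\ref{sec:rational}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:discussion} lists what remains open.

\subsection*{Notation and conventions}
We write $x^y=\prod_ix_i^{y_i}$ and $\one=(1,\dots,1)$. The product $x\circ x'$ and the maps $\exp$ and $\log$ act coordinatewise. For a subspace $U\subseteq\rr^n$, the length of the orthogonal projection of $u$ to $U$ is $|u|_U$. We call $U$ \emph{rational} if it is spanned by $U\cap\zz^n$.

Let $\cR$ be the ring of real Laurent polynomials in $x_1,\dots,x_n$, and let $\cR_+$ be the set of its nonzero elements with nonnegative coefficients. A rational function is \emph{subtraction-free} if it is a quotient of two elements of $\cR_+$. The set of exponents of $h\in\cR$ is $\supp h$. For $v\in\rr^n$, the \emph{$v$-degree} of $x^y$ is $v\cdot y$. The largest $v$-degree of a term of $h$ is $\deg_vh$, with $\deg_v0=-\infty$, and the sum of the terms of that degree is $\init_vh$. Since $\init_v$ is multiplicative, it preserves the property of being subtraction-free.

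\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{network}, or \emph{E-graph}, is a finite simple directed graph $G=(V,E)$ with $V\subseteq\zz^n$. An edge $e$ runs from its \emph{source} $y_e$ to $y_e+z_e$. The \emph{stoichiometric subspace} is $\cS=\spn\{z_e\mid e\in E\}$, and the \emph{positive stoichiometric classes} are the sets $(x_0+\cS)\cap\rrpp^n$ with $x_0\in\rrpp^n$. For $\kappa\in\rrpp^E$ we put
\[
f_{(G,\kappa)}(x)=\sum_{e\in E}\kappa_ex^{y_e}z_e .
\]
The network is \emph{weakly reversible} if each connected component is strongly connected.
\end{definition}

\begin{definition}
A vector $\beta\in\rrpp^E$ is a \emph{vertex-balanced flux} if, at every vertex, its sum over the incoming edges equals its sum over the outgoing edges. A field $f\in\cR^n$ is \emph{balanced at} $x^*\in\rrpp^n$ if $f=0$, or if $f=f_{(H,\lambda)}$ for a network $H$ on which $(\lambda_e(x^*)^{y_e})_e$ is a vertex-balanced flux. It is \emph{orbitally toric at} $x^*$ if $pf$ is balanced at $x^*$ for some $p\in\cR_+$.
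\end{definition}

Multiplying $p$ by a monomial translates $H$. We can therefore always arrange that $p$ is a polynomial and that $H$ lies in $\zz_{\ge0}^n$.

A field $f$ is balanced, or orbitally toric, at $x^*$ if and only if $f^*(x)=f(x^*\circ x)$ has the same property at $\one$. If $f=f_{(G,\kappa)}$, then $f^*=f_{(G,\beta)}$, where $\beta_e=\kappa_e(x^*)^{y_e}$ is the flux at $x^*$. The derivative of $L$ along $f$ at the point $x^*\circ e^u$ equals $u\cdot f^*(e^u)$. \emph{When no base point is mentioned, it is $\one$.}

A vertex-balanced flux is a positive combination of directed cycles. Hence only weakly reversible networks carry one, and the balanced fields are the nonnegative combinations of the \emph{cycle fields}
\[
\sum_{j\in\zz/m}x^{y_j}(y_{j+1}-y_j),\qquad y_j\in\zz^n .
\]
They are closed under addition and under multiplication by $\cR_+$.

Let $\cP$ be the class of $x^*$. We will use Birch's theorem (see \cite{HJ,Fei}): the orthogonal projection of $\log x-\log x^*$ to $\cS$ defines a diffeomorphism $\cP\to\cS$.

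\begin{definition}
Let $X$ be a smooth vector field on $\cP$. The function \eqref{eq:L} is a \emph{nondegenerate Lyapunov function} for $X$ if its derivative $XL$ along $X$ is negative on $\cP\setminus\{x^*\}$ and has a negative definite Hessian at $x^*$.
\end{definition}

In that case $x^*$ is an equilibrium, and it is linearly stable within $\cP$.

\begin{definition}[\cite{GMS}]
A network is \emph{strongly endotactic} if the following holds for every $v\notin\cS^\perp$: all edges whose source maximizes $v\cdot y$ among the sources satisfy $v\cdot z_e\le0$, and at least one of them satisfies $v\cdot z_e<0$. It satisfies (SE) if, in addition, $E\neq\emptyset$ and all sources lie in one coset of $\cS$.
\end{definition}

The first lemma collects classical facts from \cite{HJ,CNP}.

\begin{lemma}\label{lem:wr}
Let $H$ be weakly reversible with stoichiometric subspace $\cS_H$, and let $g=f_{(H,\lambda)}$.
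\begin{enumerate}[label={\rm(\alph*)}]
\item For every $v$ we have $\deg_v(v\cdot g)=\max\{v\cdot y_e\mid v\cdot z_e\ne0\}$. For $d$ greater than this number, the edges with $v\cdot y_e=d$ form a union of components. If $v\notin\cS_H^\perp$, then $-\init_v(v\cdot g)\in\cR_+$. In particular, the coefficients of $g$ span $\cS_H$.
\item If $\lambda$ is a vertex-balanced flux, then $g(e^u)=0$ for $u\in\cS_H^\perp$. Moreover, on each bounded set, $u\cdot g(e^u)\le-c|u|_{\cS_H}^2$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $v\in\cS_H^\perp$ is clear. Otherwise, let $d^*$ be the largest value of $v\cdot y$ on the components on which $v\cdot y$ is not constant. Sources above $d^*$ lie in components on which $v\cdot y$ is constant. Edges with $v\cdot y_e=d^*$ have $v\cdot z_e\le0$, and strong connectivity provides one with $v\cdot z_e<0$.

(b) If $u\in\cS_H^\perp$, then $e^{y\cdot u}$ is constant on each component, and $\sum\lambda_ez_e=0$ on each component. For general $u$, vertex balance gives $\sum_e\lambda_ee^{y_e\cdot u}(e^{z_e\cdot u}-1)=0$, so
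\[
u\cdot g(e^u)=-\sum_e\lambda_ee^{y_e\cdot u}\bigl(e^{z_e\cdot u}-1-z_e\cdot u\bigr).\qedhere
\]
\end{proof}

The second lemma is a form of Handelman's theorem \cite{Han}.

\begin{lemma}\label{lem:handelman}
Let $h\in\cR$ and $p\in\cR_+$ with $\supp h\subseteq\supp p$. If $h/p$ has a positive infimum on $\rrpp^n$, then $h/p$ is subtraction-free.
\end{lemma}

\begin{proof}
We may assume that all nonzero coefficients of $p$ equal $1$. The functions $t_y=x^y/p$, for $y\in\supp p$, map $\rrpp^n$ into a standard simplex. The closure of the image is cut out of the simplex by finitely many binomials $b_i$ \cite[Theorem~3.2]{GMeS}. Write $h/p=\ell(t)$ with $\ell$ linear. For large $M$, the polynomial $\ell+M\sum_ib_i^2$ is positive on the simplex. By P\'olya's theorem \cite{Pol}, such a polynomial agrees on the simplex with one that has nonnegative coefficients. Now substitute $t_y=x^y/p$.
\end{proof}

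The third lemma is the decomposition of a sequence into scales used in \cite{GMS}.

\begin{lemma}\label{lem:scales}
Every sequence in a subspace $U\subseteq\rr^n$ has a subsequence of the form
\[
u_\nu=t_{\nu1}v_1+\dots+t_{\nu\ell}v_\ell+u_\infty+o(1),
\]
where $\ell\ge0$, the $v_i\in U$ are orthonormal, $t_{\nu i}\to\infty$, and $t_{\nu,i+1}/t_{\nu i}\to0$.
\end{lemma}

\begin{proof}
If there is a convergent subsequence, take $\ell=0$. Otherwise pass to a subsequence with $u_\nu/|u_\nu|\to v_1$, put $t_{\nu1}=u_\nu\cdot v_1$, and repeat with $u_\nu-t_{\nu1}v_1\in U\cap v_1^\perp$.
\end{proof}

In this situation $z\cdot u_\nu\to\pm\infty$, according to the sign of the first nonzero $v_i\cdot z$. If there is none, then $z\cdot u_\nu\to z\cdot u_\infty$. Given a finite set $D\subseteq\rr^n$, we put
\begin{equation}\label{eq:vj}
v^{(j)}=\eta v_1+\eta^2v_2+\dots+\eta^jv_j\qquad(0\le j\le\ell).
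\end{equation}
Here $\eta>0$ is so small that, for all $z\in D$, the number $v^{(j)}\cdot z$ has the sign of the first nonzero entry of $(v_1\cdot z,\dots,v_j\cdot z)$, whenever there is one.

\section{A criterion for orbitally toric systems}\label{sec:criterion}

Let $f=\sum_yx^yw_y\in\cR^n$ and $v\in\rr^n$. For $d\in\rr$ put
\[
f_d=\sum_{v\cdot y=d}x^yw_y,\qquad W_{\ge d}=\spn\{w_y\mid v\cdot y\ge d\},\qquad W_{>d}=\spn\{w_y\mid v\cdot y>d\}.
\]

\begin{definition}
The degree $d$ is \emph{fast} for $v$ if $v\perp W_{\ge d}$, or equivalently, if $d>\deg_v(v\cdot f)$.
\end{definition}

When $\log x$ is far out in the direction $v$, the fields $f_d$ act on separated time scales. The fast ones act before $v\cdot x$ starts to change.

\begin{theorem}\label{thm:criterion}
A field $f\in\cR^n$ is orbitally toric at $\one$ if and only if the following conditions hold for every $v\in\rr^n$ and every degree $d$ that is fast for $v$.
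\begin{enumerate}[label={\rm(C\arabic*)}]
\item If $v\cdot f\ne0$ in $\cR$, then $-\init_v(v\cdot f)$ is subtraction-free.
\item We have $f_d(e^u)=0$ for all $u\in W_{\ge d}^\perp$.
\item On each bounded subset of $W_{>d}^\perp$ we have $u\cdot f_d(e^u)\le-c|u|^2_{W_{\ge d}}$ for some $c>0$.
\end{enumerate}
\end{theorem}

Condition (C1) is a version of the endotactic property of \cite{CNP}. For $v=0$, conditions (C2) and (C3) are the conclusion of the Horn--Jackson theorem. For $v\ne0$ they ask the same of each fast subsystem, once the still faster ones are in equilibrium. Both hold trivially when $f_d=0$.

\begin{proof}[Proof of necessity]
First let $f=f_{(H,\lambda)}$, where $\lambda$ is a vertex-balanced flux. Lemma~\ref{lem:wr}(a) gives (C1). It also shows that, for fast $d$, the field $f_d$ is generated by a union of components of $H$, and that its coefficients span the stoichiometric subspace $\cS_d$ of this union. Thus $W_{\ge d}=W_{>d}+\cS_d$. On $W_{>d}^\perp$ the seminorms $|\cdot|_{\cS_d}$ and $|\cdot|_{W_{\ge d}}$ have the same kernel, so they are equivalent. Now (C2) and (C3) follow from Lemma~\ref{lem:wr}(b).

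In general, let $g=pf$ be balanced, and put $d_0=\deg_vp$. Condition (C1) passes from $g$ to $f$, because $\init_v(v\cdot g)=\init_v(p)\init_v(v\cdot f)$. A vector $a$ is orthogonal to $W_{\ge d}$ if and only if $\deg_v(a\cdot f)<d$, and similarly for $W_{>d}$. Hence the spaces $W_{\ge d}$ and $W_{>d}$ of $f$ are the spaces $W_{\ge d+d_0}$ and $W_{>d+d_0}$ of $g$. Writing $p_j$ for the part of $p$ of $v$-degree $j$, we have
\[
g_{d+d_0}=\init_v(p)\,f_d+\sum_{d'>d}p_{d+d_0-d'}\,f_{d'} .
\]
Since $W_{\ge d}^\perp\subseteq W_{\ge d'}^\perp$ for $d'>d$, condition (C2) for $f$ follows by descending induction over the degrees that occur in $f$. For $u\in W_{>d}^\perp$ the same identity gives $u\cdot g_{d+d_0}=\init_v(p)\,u\cdot f_d$, which proves (C3).
\end{proof}

The coefficients $w_y$ are arbitrary real vectors, whereas reaction vectors are integral. The next lemma reconciles the two.

\begin{lemma}\label{lem:rational}
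Suppose that {\rm(C2)} and {\rm(C3)} hold and that $d$ is fast for $v$. Then $W_{\ge d}$ is rational, and the coefficients of $f_d$ sum to zero over every coset of $W_{\ge d}$.
\end{lemma}

\begin{proof}
By descending induction we may assume that $W_{>d}$ is rational. Let $U$ be the span of $W_{\ge d}\cap\zz^n$, so that $W_{>d}\subseteq U\subseteq W_{\ge d}$. Two monomials agree on the group $\exp(W_{\ge d}^\perp)$ exactly when their exponents differ by an element of $U$. Distinct characters of a group are linearly independent, so (C2) says that the coefficients of $f_d$ sum to zero over every coset of $U$. Hence $f_d(e^u)=0$ for all $u\in U^\perp$. As $U^\perp\subseteq W_{>d}^\perp$, condition (C3) gives $U^\perp\subseteq W_{\ge d}^\perp$. Therefore $U=W_{\ge d}$.
\end{proof}

\section{Constructing the toric realization}\label{sec:suff}

In this section we prove that (C1)--(C3) are sufficient. We compactify the orthant, solve the problem to leading order at each point, and glue the solutions with a subtraction-free partition of unity.

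\subsection{Building blocks}

Embed $\rrpp^n$ in $[-\infty,\infty]^{\zz^n}$ by $x\mapsto(\log x^z)_z$, and let $\cX$ be the closure. This is a compact metrizable space, and we write its points as $\xi=(\xi_z)_z$. The set
\[
\cA=\{h/p\mid h\in\cR,\ p\in\cR_+,\ \supp h\subseteq\supp p\}
\]
is an $\rr$-algebra of rational functions. If $p=\sum_{y'}c_{y'}x^{y'}$ and $y\in\supp p$, then $x^y/p=(\sum_{y'}c_{y'}x^{y'-y})^{-1}$. Hence every element of $\cA$ extends continuously to $\cX$. The elements
\[
\tau_z=\frac{1-x^z}{1+x^z},\qquad \tau_z(\xi)=-\tanh(\xi_z/2)\qquad(z\in\zz^n)
\]
separate points, so $\cA$ is dense in $C(\cX)$ by the Stone--Weierstrass theorem. They satisfy
\begin{gather}
\tau_{-z}=-\tau_z,\qquad \tau_{z+z'}=\tau_z+\tau_{z'}-\tau_z\tau_{z'}\tau_{z+z'},\label{eq:add}\\
x^y-x^{y'}=(x^y+x^{y'})\,\tau_{y'-y}.\label{eq:binom}
\end{gather}
By Lemma~\ref{lem:handelman}, an element of $\cA$ that is positive on $\cX$ is subtraction-free.

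Let $\cT$ be the convex cone of finite sums $\sum r_ig_i$, with $r_i$ subtraction-free and $g_i$ balanced. By clearing denominators, a rational vector field lies in $\cT$ if and only if its product with some $p\in\cR_+$ is balanced.

For each rational subspace $U$, fix a basis $B_U$ of the lattice $U\cap\zz^n$, and put $g_U=\sum_{z\in B_U}\tau_zz$.

\begin{lemma}\label{lem:unit}
We have $\tau_zz\in\cT$ for all $z\in\zz^n$, and $g_U\pm\tau_zz'\in\cT$ for all $z,z'\in B_U$.
\end{lemma}

\begin{proof}
The cycle $0\rightleftarrows z$ has the field $(1-x^z)z$. This proves the first claim and the case $z=z'$. Let $z\ne z'$, and put $r=2/((1+x^z)(1+x^{z'}))$. Then
\[
r(1-x^{z+z'})=\tau_z+\tau_{z'},\qquad r(x^z-x^{z'})=\tau_{z'}-\tau_z .
\]
Consider the cycle $0\to z\to z+z'\to z'\to0$, its reverse, and the cycles $0\rightleftarrows z+z'$ and $z\rightleftarrows z'$. Their fields, multiplied by $r$, are
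\[
\tau_zz+\tau_{z'}z'\pm\tau_zz'\pm\tau_{z'}z,
\]
with all four choices of signs. Averaging two of them gives $\tau_zz+\tau_{z'}z'\pm\tau_zz'\in\cT$.
\end{proof}

For a tensor $T=\sum_iz_i\otimes w_i\in U\otimes U$, put $T(a)=\sum_i(z_i\cdot a)(w_i\cdot a)$. Let $\Omega_U$ be the open set of those $T$ with $T(a)>0$ for all $a\in U\setminus\{0\}$. The next lemma says that every strictly dissipative linearization is attained by a balanced field.

\begin{lemma}\label{lem:jacobian}
Let $U$ be rational. Every $T\in\Omega_U$ equals $-\sum_yy\otimes c_y$ for some balanced field $\sum_yx^yc_y$ with all $y$ and $c_y$ in $U$.
\end{lemma}

\begin{proof}
The tensors of this form make up a convex cone $\Gamma$. A linear functional on $U\otimes U$ is a bilinear form $M$ on $U$. Suppose that $M\ge0$ on $\Gamma$. Then $\sum_jM(y_j,y_{j+1}-y_j)\le0$ for every closed lattice polygon in $U$. By scaling and continuity this holds for every closed polygon, so $\oint M(y,\mathrm{d}y)\le0$ for every smooth closed curve. The curve $y=a\cos t+b\sin t$ gives $M(a,b)\le M(b,a)$ for all $a,b$, so $M$ is symmetric. The polygons $0\rightleftarrows a$ show that $M$ is positive semidefinite. Hence $M\ge0$ on $\Omega_U$. By separation, $\Omega_U\subseteq\overline\Gamma$. A convex set has the same interior as its closure, so $\Omega_U\subseteq\Gamma$.
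\end{proof}

\subsection{The local problem}

Fix $f=\sum_{y\in Y}x^yw_y\ne0$ satisfying (C1)--(C3), with all $w_y\ne0$. For nonempty $A\subseteq Y$, let $U_A$ be the smallest rational subspace containing $\{w_y\mid y\in A\}$, and put
\[
m_A=\Bigl(\sum_{y\in A}x^{-y}\Bigr)^{-1}.
\]
Let $h_1,\dots,h_N$ list the fields $m_A\tau_zz'$, for all $A$ and all $z,z'\in B_{U_A}$. Put
\[
\cM=\sum_{j=1}^N\cA h_j,\qquad g_0=\sum_Am_A\,g_{U_A}\in\cM .
\]
By \eqref{eq:add}, the module $\cM$ contains $m_A\tau_zw$ for all $z\in U_A\cap\zz^n$ and $w\in U_A$. By Lemma~\ref{lem:unit},
\begin{equation}\label{eq:unit}
g_0\pm h_j\in\cT\qquad(1\le j\le N).
\end{equation}

\begin{proposition}\label{prop:local}
For every $\xi\in\cX$ there are $g\in\cT$, $\varepsilon>0$ and $b,\alpha_1,\dots,\alpha_N\in\cA$ such that
\[
bf=g+\varepsilon g_0+\sum_{j=1}^N\alpha_jh_j,\qquad b(\xi)=1,\qquad\alpha_1(\xi)=\dots=\alpha_N(\xi)=0 .
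\]
\end{proposition}

\begin{proof}
\emph{Step 1: levels.} Choose a sequence $u_\nu$ as in Lemma~\ref{lem:scales} with $e^{u_\nu}\to\xi$. Define $v^{(j)}$ by \eqref{eq:vj} with $D=Y-Y$, and let $v=v^{(\ell)}$. Split $Y$ into \emph{levels} $Y_1,Y_2,\dots$ of equal $v$-degree, in decreasing order, and pick $y_k\in Y_k$. At $\xi$, the monomial $x^{y-y_k}$ has the value $e^{u_\infty\cdot(y-y_k)}$ if $y\in Y_k$, and the value $0$ if $y$ lies in a later level. Put
\[
F_k=\sum_{y\in Y_k}x^yw_y,\qquad \bar F_k=e^{-u_\infty\cdot y_k}F_k(e^{u_\infty}).
\]
For $A=Y_1\cup\dots\cup Y_k$, write $W_k=\spn\{w_y\mid y\in A\}$, $U_k=U_A$ and $m_k=m_A$. Set $W_0=U_0=0$. If $v\perp U_k$, then $v\cdot y_k$ is a fast degree, and Lemma~\ref{lem:rational} gives $W_k=U_k$ and $W_{k-1}=U_{k-1}$.

\emph{Step 2: reduction to one level.} Let $\mm=\{\alpha\in\cA\mid\alpha(\xi)=0\}$. Let $\cA_\xi$ be the localization of $\cA$ at $\mm$, inside the field of rational functions, and let $\cM_\xi=\cA_\xi\cM$. The quotient $Q=\cM_\xi/\mm\cM_\xi$ is a finite-dimensional real vector space, in which $[\alpha h]=\alpha(\xi)[h]$. Let $C\subseteq Q$ be the image of the convex cone $\cT\cap\cM$.

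If $\xi_z<\infty$, then $x^z\in\cA_\xi$, since it is the quotient of $x^z/(1+x^z)$ by $1/(1+x^z)$. Suppose that $Y_k$ is the last level that meets $A$, and let $y\in A\cap Y_k$. Then $m_Ax^{-y}$ lies in $\cA$ and is positive at $\xi$. So $m_Ax^{-y_k}$ is a unit of $\cA_\xi$ with positive value at $\xi$. Also $U_A\subseteq U_k$. It follows that $\cM_\xi=\sum_k\cM_k$, where $\cM_k$ is the $\cA_\xi$-module generated by
\[
x^{y_k}\tau_zw\qquad(z\in U_k\cap\zz^n,\ w\in U_k).
\]
Let $Q_k$ be the image of $\cM_k$ in $Q$. Since $x^{y_k-y_{k-1}}$ vanishes at $\xi$,
\begin{equation}\label{eq:kill}
[x^{y_k-y_{k-1}}h]=0\qquad\text{for all }h\in\cM_{k-1},\ k\ge2 .
\end{equation}

We claim that \emph{$F_k\in\cM_k$, and that $[F_k]$ is an interior point of $C\cap Q_k$ in $Q_k$.} Assume this for the moment. The addition map $\bigoplus_kQ_k\to Q$ is onto, hence open, so $[f]$ is an interior point of $C$. Thus $f-\varepsilon g_0-g\in\mm\cM_\xi$ for some $\varepsilon>0$ and $g\in\cT\cap\cM$. Choose $b\in\cA$ with $b(\xi)=1$ and $b(f-\varepsilon g_0-g)\in\mm\cM$. Since also $(b-1)(\varepsilon g_0+g)\in\mm\cM$, the proposition follows. We prove the claim in two cases.

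\emph{Step 3: the case in which $\xi_z\ne0$ for some $z\in U_k\cap\zz^n$.} This $\tau_z$ is a unit of $\cA_\xi$, so $\cM_k$ is generated by $x^{y_k}U_k$. Hence $F_k\in\cM_k$, the linear map
\[
\pi\colon U_k\to Q_k,\qquad\pi(w)=[x^{y_k}w],
\]
is onto, and $[F_k]=\pi(\bar F_k)$.

If some $v_j$ is not orthogonal to $U_k$, take the first such $j$ and put $a=v^{(j)}$. Otherwise put $a=u_\infty$. In both cases $a\not\perp U_k$, and every $z\in U_k\cap\zz^n$ with $a\cdot z<0$ has $\xi_z<0$. For such $z$, the class of $m_k\tau_zz\in\cT\cap\cM$ is a positive multiple of $\pi(z)$. These $z$ generate the half-space $U_k^-=\{w\in U_k\mid a\cdot w<0\}$ as a convex cone. So $C$ contains the open subset $\pi(U_k^-)$ of $Q_k$.

If $a\not\perp U_{k-1}$, then $\xi_z\ne0$ for some $z\in U_{k-1}\cap\zz^n$, so $x^{y_{k-1}}U_{k-1}\subseteq\cM_{k-1}$. By \eqref{eq:kill} we have $\pi(U_{k-1})=0$. Hence $\pi(U_k^-)=Q_k$, and the claim holds.

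Now let $a\perp U_{k-1}$. It suffices to show that $a\cdot\bar F_k<0$. If all $v_j$ are orthogonal to $U_k$, then $a=u_\infty$ and $W_k=U_k$, and this is (C3) at $u=u_\infty$. So let $a=v^{(j)}$.

Call a vector $a'$ \emph{adapted} if $a'\perp U_{k-1}$, and $a'\cdot y$ is constant on $Y_k$ and no larger on the later levels. If $a'$ is adapted and $a'\cdot F_k\ne0$ in $\cR$, then $\init_v\init_{a'}(a'\cdot f)=a'\cdot F_k$. By (C1), $-a'\cdot F_k$ is then subtraction-free, so $a'\cdot\bar F_k<0$. The vector $a$ is adapted, so it remains to rule out $a\cdot F_k=0$.

Suppose that $a\cdot F_k=0$. Let $Z$ be the rational subspace spanned by $U_{k-1}$ and by those $z\in Y-Y$ with $a\cdot z=0$. Since $a\perp Z$, we have $U_k\not\subseteq Z$, and hence $W_k\not\subseteq Z$. So there is an $a''\perp Z$ with $a''\cdot F_k\ne0$. For small $\delta>0$, both vectors $a\pm\delta a''$ are adapted. This gives $a''\cdot\bar F_k<0$ and $-a''\cdot\bar F_k<0$, a contradiction.

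\emph{Step 4: the case in which $\xi_z=0$ for all $z\in U_k\cap\zz^n$.} Here $v$ and $u_\infty$ are orthogonal to $U_k$, and $\tau_z\in\mm$ for all these $z$. By \eqref{eq:add}, the class $[x^{y_k}\tau_zw]$ is additive in $z$. So there is a linear surjection
\[
\pi\colon U_k\otimes U_k\to Q_k,\qquad\pi(z\otimes w)=2[x^{y_k}\tau_zw]\quad(z\in U_k\cap\zz^n).
\]
By \eqref{eq:kill}, it vanishes on $U_{k-1}\otimes U_{k-1}$.

Let $h=\sum_yx^yc_y$, where all $c_y$ lie in $U_k$, all $\xi_{y-y_k}$ are finite, and the $c_y$ sum to zero over every coset of $U_k$. Then $h$ is a sum of terms $(x^y-x^{y'})c$ with $y'-y$ and $c$ in $U_k$. Applying \eqref{eq:binom} to each term shows that
\begin{equation}\label{eq:class}
h\in\cM_k,\qquad[h]=\pi\Bigl(-\sum_ye^{\xi_{y-y_k}}\,y\otimes c_y\Bigr),
\end{equation}
and that the tensor in parentheses lies in $U_k\otimes U_k$.

By Lemma~\ref{lem:rational} this applies to $h=F_k$; let $T$ be the resulting tensor. Let $a\in U_k\cap U_{k-1}^\perp$ be nonzero. Condition (C3) at $u=u_\infty+\delta a$ reads $\delta a\cdot F_k(e^{u_\infty+\delta a})\le-c\delta^2|a|^2$, and $F_k(e^{u_\infty})=0$ by (C2). Letting $\delta\to0$ gives $T(a)>0$. By compactness of the unit sphere of $U_k$, adding a large multiple of $\sum_{z\in B_{U_{k-1}}}z\otimes z$ moves $T$ into $\Omega_{U_k}$. This does not change $\pi(T)$. So $[F_k]$ lies in the open subset $\pi(\Omega_{U_k})$ of $Q_k$.

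Finally, we check that $\pi(\Omega_{U_k})\subseteq C$. Given $T'\in\Omega_{U_k}$, let $g$ be the balanced field from Lemma~\ref{lem:jacobian}, and let $p$ be the sum of the monomials that occur in $g$. The coefficients of $g$ sum to zero, so $m_kg/p\in\cT\cap\cM$ by \eqref{eq:binom}. Its class is a positive multiple of $[x^{y_k}g]$, which equals $\pi(T')$ by \eqref{eq:class}.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:criterion}]
In Proposition~\ref{prop:local}, the inequalities $b>0$ and $N|\alpha_j|<\varepsilon$ hold on a neighborhood of $\xi$. Cover $\cX$ by finitely many of these neighborhoods, with data $g_i,\varepsilon_i,b_i,\alpha_{ij}$ for $i=1,\dots,I$. Let $(\rho_i)$ be a continuous partition of unity subordinate to this cover. Then the functions
\[
b=\sum_i\rho_ib_i,\qquad r_j^\pm=\frac1{2N}\sum_i\rho_i(\varepsilon_i\pm N\alpha_{ij})
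\]
are positive on the compact space $\cX$. They remain positive when each $\rho_i$ is replaced by a sufficiently close element of $\cA$ that is positive on $\cX$. After this replacement, $\rho_i$, $b$ and $r_j^\pm$ are subtraction-free by Lemma~\ref{lem:handelman}. Moreover,
\[
bf=\sum_{i=1}^I\rho_ig_i+\sum_{j=1}^N\bigl(r_j^+(g_0+h_j)+r_j^-(g_0-h_j)\bigr).
\]
By \eqref{eq:unit}, the right-hand side lies in $\cT$. Hence $f\in\cT$.
\end{proof}

\section{The orbitally toric locus}\label{sec:locus}

\subsection{Weakly reversible networks}

As in \cite{BCHJR}, we pass from rate constants to fluxes. Write $f^\beta=f_{(G,\beta)}$, and put
\[
\Feq(G)=\Bigl\{\beta\in\rrpp^E\Bigm|\sum_e\beta_ez_e=0\Bigr\},\qquad
\Fhj(G)=\{\beta\in\rrpp^E\mid u\cdot f^\beta(e^u)\le0\text{ for all }u\}.
\]
The set $\Fhj(G)$ is convex. It is contained in $\Feq(G)$, because the gradient of $u\cdot f^\beta(e^u)$ at $u=0$ is $\sum_e\beta_ez_e$.

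\begin{proposition}\label{prop:interior}
Let $G$ be weakly reversible, and let $\beta$ be an interior point of $\Fhj(G)$ in $\Feq(G)$. Then $f^\beta$ is orbitally toric at $\one$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:wr}(a) gives (C1). Fix $v$. Let $\cS_d$ be the span of the $z_e$ with $v\cdot y_e=d$, and define $\cS_{>d}$, $\cS_{\ge d}$ and $\cS_{\le d}$ in the same way. Let $d$ be fast. By Lemma~\ref{lem:wr}(a), we have $v\perp\cS_{\ge d}$, and the edges with $v\cdot y_e=d$ form a union of components. For $\gamma\in\Fhj(G)$ and $u\in\cS_{>d}^\perp$,
\begin{equation}\label{eq:limit}
u\cdot f_d^\gamma(e^u)=\lim_{t\to\infty}e^{-td}\,(u+tv)\cdot f^\gamma(e^{u+tv})\le0 .
\end{equation}

Every edge lies on a cycle, so $G$ has a vertex-balanced flux $\beta^0$. Scale it so that $\beta-\beta^0\in\Fhj(G)$. Apply \eqref{eq:limit} to $\beta-\beta^0$, and Lemma~\ref{lem:wr}(b) to $f_d^{\beta^0}$. This gives $u\cdot f_d^\beta(e^u)\le-c|u|_{\cS_d}^2$ on bounded subsets of $\cS_{>d}^\perp$. In particular, if $W_{>d}=\cS_{>d}$, then every $u\perp W_{\ge d}$ is orthogonal to $\cS_d$. By descending induction, $W_{\ge d}=\cS_{\ge d}$ for all fast $d$, and (C3) follows.

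For (C2), we show by descending induction over the fast degrees of the sources that $f_d^\gamma(e^u)=0$ for all $\gamma\in\Fhj(G)$ and $u\in\cS_{\ge d}^\perp$. The induction hypothesis at $u=0$ gives
\[
\sum_{v\cdot y_e>d}\gamma_ez_e=0\qquad\text{for all }\gamma\in\Fhj(G).
\]
Since $\Fhj(G)$ has an interior point, this equation holds for every $\gamma\in\rr^E$ with $\sum_e\gamma_ez_e=0$. In other words, $\cS_{>d}\cap\cS_{\le d}=0$. Now let $\gamma\in\Fhj(G)$. The function on the left of \eqref{eq:limit}, restricted to $\cS_{>d}^\perp$, attains its maximum at each $u\in\cS_{\ge d}^\perp$. Its derivative there in a direction $a\in\cS_{>d}^\perp$ is $a\cdot f_d^\gamma(e^u)$. Hence $f_d^\gamma(e^u)\in\cS_{>d}\cap\cS_d=0$.
\end{proof}

\begin{theorem}\label{thm:wr}
If $G$ is weakly reversible, then $\Khj(G)\setminus\Kot(G)$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
Let $\kappa\in\Khj(G)$, with center $x^*$. Adding an element of $\cS^\perp$ to $\log x^*$ does not change $\dot L$, so we may assume that $\log x^*\in\cS$. Then $\kappa=\Psi(\log x^*,\beta)$ for some $\beta\in\Fhj(G)$, where
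\[
\Psi\colon\cS\times\Feq(G)\to\rrpp^E,\qquad\Psi(u,\beta)=(\beta_ee^{-y_e\cdot u})_e .
\]
If $\kappa\notin\Kot(G)$, then $\beta$ lies on the boundary of $\Fhj(G)$ in $\Feq(G)$, by Proposition~\ref{prop:interior}. The boundary of a convex set has measure zero. The map $\Psi$ is smooth, and its domain and target both have dimension $|E|$. So it takes null sets to null sets.
\end{proof}

\subsection{Strongly endotactic networks}

Under (SE), the conditions at infinity in Theorem~\ref{thm:criterion} hold automatically. We state this in a form that will also serve in Section~\ref{sec:rational}. For $\phi\in\cA$ or $\phi\in\cA^n$, put $\phi_v(x)=\lim_{t\to\infty}\phi(x\circ e^{tv})$.

\begin{corollary}\label{cor:coercive}
Let $\phi\in\cA^n$ take values in a subspace $\cS$, and suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $-v\cdot\phi_v$ is subtraction-free for every $v\notin\cS^\perp$;
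\item there is a $c>0$ with $u\cdot\phi(e^u)\le-c\min(1,|u|_\cS^2)$ for all $u$.
\end{enumerate}
Then $p\phi$ is balanced for some $p\in\cR_+$.
\end{corollary}

\begin{proof}
Write $\phi=f/q$ with $q\in\cR_+$ and $\supp f\subseteq\supp q$. We check (C1)--(C3) for $f$. If $v\notin\cS^\perp$, then (i) gives $\deg_v(v\cdot f)=\deg_vq$ and (C1). Hence $f_d=0$ for all fast $d$.

Let $v\in\cS^\perp$. By (ii), the function $u\cdot f(e^u)$ attains its maximum at each $u\in\cS^\perp$, and its gradient there is $f(e^u)$. So $f$ vanishes on $\exp(\cS^\perp)$. Replacing $u$ by $u+tv$, we see that every $f_d$ vanishes there too. For $d=\deg_vq$, the same substitution in (ii) gives, as $t\to\infty$,
\[
u\cdot f_d(e^u)\le-c\,(\init_vq)(e^u)\min(1,|u|_\cS^2).
\]
Thus $W_{\ge d}=\cS$, and (C2) and (C3) hold for this $d$. For $d'<d$ we have $W_{>d'}=W_{\ge d'}=\cS$, so they hold for $d'$ as well.
\end{proof}

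The next estimate is essentially due to Gopalkrishnan, Miller and Shiu \cite{GMS}.

\begin{lemma}\label{lem:gms}
Let $G$ satisfy {\rm(SE)}, let $\beta\in\rrpp^E$, and let $q$ be the sum of the monomials $x^y$ over the sources $y$. Then $\phi=f^\beta/q$ satisfies condition {\rm(i)} of Corollary~\ref{cor:coercive}. The vector $\phi(e^u)$ depends only on the projection of $u$ to $\cS$, and $u\cdot\phi(e^u)\to-\infty$ as $|u|_\cS\to\infty$.
\end{lemma}

\begin{proof}
The first two claims are immediate from (SE). For the last, it suffices to consider a sequence $u_\nu\in\cS$ as in Lemma~\ref{lem:scales}, with $\ell\ge1$. Define $v^{(j)}$ by \eqref{eq:vj} with $D=V-V$, and write $x=e^{u_\nu}$.

For an edge $e$, let $j(e)$ be the first $j$ with $v_j\cdot z_e\ne0$. Edges without such an index contribute $O(1)$ to $u_\nu\cdot\phi(x)$. Every other edge contributes
\[
(c_e+o(1))\,t_{\nu j(e)}\,x^{y_e}/q(x),\qquad\text{where }c_e=\beta_e\,v_{j(e)}\cdot z_e\ne0 .
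\]
Suppose that $c_e>0$. The strongly endotactic property for $v^{(j(e))}$ shows that $y_e$ is not a maximal source. It also yields an edge $e'$ with $j(e')\le j(e)$, $c_{e'}<0$ and $x^{y_e-y_{e'}}\to0$. So each positive contribution is negligible compared with some negative one. The same property for $v^{(\ell)}$ yields an edge with $c_e<0$ and with $x^{y_e}/q(x)$ bounded away from zero. Its contribution tends to $-\infty$.
\end{proof}

\begin{theorem}\label{thm:se}
Let $G$ satisfy {\rm(SE)}. Then $f_{(G,\kappa)}$ is orbitally toric at $x^*$ if and only if $L$ is a nondegenerate Lyapunov function on the class of $x^*$. The set $\Kot(G)$ is open.
\end{theorem}

\begin{proof}
Let $\beta$ be the flux at $x^*$, and let $\phi=f^\beta/q$. Suppose that $pf^\beta$ is balanced. Its values span $\cS$, because $v\cdot f^\beta\ne0$ for $v\notin\cS^\perp$. So Lemma~\ref{lem:wr} and Birch's theorem show that $L$ is a nondegenerate Lyapunov function.

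Conversely, suppose that $L$ is one. By Birch's theorem and Lemma~\ref{lem:gms}, the function $u\cdot\phi(e^u)$ on $\cS$ is negative away from $0$, has a nondegenerate maximum at $0$, and tends to $-\infty$. Hence Corollary~\ref{cor:coercive} applies.

For openness, note that the equilibrium $x^*$ is linearly stable, so it moves continuously in its class under small changes of $\kappa$. The new flux $\beta'\in\Feq(G)$ is close to $\beta$. Apply Lemma~\ref{lem:gms} to finitely many positive vectors whose convex hull is a neighborhood of $\beta$. By linearity, $u\cdot f^{\beta'}(e^u)<0$ outside a ball in $\cS$ that does not depend on $\beta'$. On this ball the function is $C^2$-close to $u\cdot f^\beta(e^u)$, and it vanishes together with its gradient at $0$. So it is still negative away from $0$, with a negative definite Hessian at $0$.
\end{proof}

\section{Rational changes of coordinates}\label{sec:rational}

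We first find a smooth change of coordinates that turns $L$ into a Lyapunov function. It must be the identity outside a compact set, so that it can later be approximated without affecting the conditions at infinity. We write $\Phi^*X=(D\Phi)^{-1}(X\circ\Phi)$ for the pullback of a vector field.

The topological input is the following. A diffeomorphism $\psi$ of a sphere $\Sigma$ is \emph{pseudo-isotopic to the identity} if some diffeomorphism of $\Sigma\times[0,1]$ restricts to the identity on one end and to $\psi$ on the other. If $\dim\Sigma\ne4$, then such a $\psi$ is smoothly isotopic to the identity. For $\dim\Sigma\ge5$ this is Cerf's pseudo-isotopy theorem \cite{Cerf70}. For $1\le\dim\Sigma\le3$, every orientation-preserving diffeomorphism is isotopic to the identity \cite{Sma,Cerf68}. The case $\dim\Sigma=0$ is trivial.

\begin{lemma}\label{lem:smooth}
Let $X$ be a smooth vector field on a class $\cP$ with $\dim\cP\ne5$. Suppose that $x^*$ is a linearly stable equilibrium that attracts all of $\cP$, and that $XL<0$ outside a compact subset of $\cP$. Then there is a diffeomorphism $\Phi_0$ of $\cP$, fixing $x^*$ and equal to the identity outside a compact set, such that $L$ is a nondegenerate Lyapunov function for $\Phi_0^*X$.
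\end{lemma}

\begin{proof}
The linearization of $X$ at $x^*$ has a positive definite quadratic Lyapunov function with negative definite derivative. Some linear map of $\cS$ with positive determinant pulls this form back to the Hessian of $L$. Since $\mathrm{GL}^+(\cS)$ is connected, this map, centered at $x^*$, agrees near $x^*$ with a compactly supported diffeomorphism of $\cP$. After pulling back by it, we may assume that $XL$ has a negative definite Hessian at $x^*$. Then $K=\{XL\ge0\}\setminus\{x^*\}$ is compact. We multiply $X$ by a positive function to make it complete, and subtract a constant from $L$ so that $L(x^*)=0$.

For small $\epsilon>0$, the set $\{L\le3\epsilon\}$ is a closed ball disjoint from $K$, bounded by a standard sphere $\Sigma$. Every nonconstant orbit crosses $\Sigma$ exactly once, and transversally. So the backward flow identifies $\cP\setminus\{x^*\}$ with $\Sigma\times\rr$. In the coordinates $(\theta,t)$ we have $X=-\partial_t$, and $K\subseteq\Sigma\times(0,T)$ for some $T$.

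Let $X'=X-\lambda\nabla L$, with the gradient taken in $\cP$. We choose $\lambda\ge0$ smooth, compactly supported in $\Sigma\times(0,T)$, and so large on $K$ that $X'L<0$ away from $x^*$. By compactness, every orbit of $X'$ in the cylinder $\Sigma\times[0,T]$ enters at $t=T$ and leaves at $t=0$. The crossing time is a smooth function of the entry point. So we can multiply $X'$ by a positive function, equal to $1$ outside a compact subset of $\Sigma\times(0,T)$, to make all crossing times equal to $T$.

Let $\Theta(\theta,t)$ be the image of $(\theta,T)$ under the flow of $X'$ for time $T-t$. Then $\Theta$ is a diffeomorphism of the cylinder that carries $X$ to $X'$. It is the identity near $t=T$, and it has the form $(\psi(\theta),t)$ near $t=0$. Thus $\psi$ is pseudo-isotopic to the identity, and hence isotopic to it.

We now undo $\psi$ by a twist along the level sets of $L$. On the shell $\{\epsilon\le L\le2\epsilon\}$, the pair $(\theta,L)$ is a system of coordinates, and $X'=X=(XL)\,\partial_L$. The isotopy provides vector fields $Z_l$ on $\Sigma$, vanishing for $l$ near $\epsilon$ and $2\epsilon$, whose flow from $l=2\epsilon$ to $l=\epsilon$ is $\psi^{-1}$. On the shell, replace $X'$ by $(XL)(\partial_L+Z_L)$. This does not change $X'L$.

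Finally, repeat the rescaling and the construction of $\Theta$ on a cylinder $\Sigma\times[-T',T]$ that contains the shell in its interior. Now $\Theta$ is the identity near both ends, so it extends by the identity to $\cP$. The map $\Phi_0=\Theta^{-1}$ satisfies $\Phi_0^*X=X'$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $G$ satisfy {\rm(SE)}, let $\kappa\in\rrpp^E$, and let $\cP$ be a positive stoichiometric class. If $(G,\kappa)$ is rationally toric on $\cP$, then $\cP$ contains a linearly stable equilibrium that attracts all of $\cP$. If $\dim\cS\ne5$, then the converse holds.
\end{theorem}

\begin{proof}
Write $f=f_{(G,\kappa)}$. Translating $G$ multiplies $f$ by a monomial, which affects neither property. So we assume that $V\subseteq\zz^n_{\ge0}$.

Suppose that \eqref{eq:rt} holds. The toric system $g$ has a vertex-balanced equilibrium $x^*\in\cP$, and $L$ is a nondegenerate Lyapunov function for $g$. Hence $\Phi(x^*)$ is a linearly stable equilibrium of $f$, and $L\circ\Phi^{-1}$ strictly decreases along all other solutions in $\cP$. Strongly endotactic systems are permanent \cite{GMS,ACKN}; in particular, every forward orbit has compact closure in $\cP$. By LaSalle's principle, $\Phi(x^*)$ attracts $\cP$.

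For the converse, let $x^*$ be the equilibrium and put $u=\log x-\log x^*$. The sets $\cA$ and $\cR_+$ are invariant under $x\mapsto x^*\circ x$, so we may use Corollary~\ref{cor:coercive} and Lemma~\ref{lem:gms} with base point $x^*$. Accordingly, we now write
\[
\tau_z=-\tanh(z\cdot u/2),\qquad g_\cS=\sum_{z\in B_\cS}\tau_zz,\qquad q=\sum_{\text{sources }y}e^{y\cdot u}.
\]
By Lemma~\ref{lem:gms} and Birch's theorem, Lemma~\ref{lem:smooth} applies to $f|_\cP$ and gives a diffeomorphism $\Phi_0$.

\emph{Step 1: a rational approximation of $\Phi_0$.} Put $t_i=x_i/(1+x_i)$ and $\vartheta=\prod_it_i(1-t_i)$. The functions $\vartheta$ and $\vartheta/x_j$ lie in $\cA$, the product $|u|\vartheta$ is bounded, and $\vartheta_v=0$ for all $v\ne0$.

The $\tau_z$ with $z\in B_\cS$ form a coordinate system on $\cP$ centered at $x^*$. By Hadamard's lemma and a partition of unity,
\[
\Phi_0(x)=x+\vartheta^2\sum_{z\in B_\cS}\tau_za_z^0\qquad\text{on }\cP,
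\]
where the maps $a_z^0\colon\rrpp^n\to\cS$ are smooth and supported in a compact set $K$. Regard them as functions of $t\in[0,1]^n$, and approximate them within $\delta$ in the $C^2$ norm by $\cS$-valued polynomials $a_z$ in $t$. On $\rrpp^n$ define
\[
h=\vartheta^2\sum_{z\in B_\cS}\tau_za_z,\qquad\Phi(x)=x+h(x),\qquad\hat\phi=\frac1q\adj(I+Dh)\,f(x+h),
\]
where $\adj$ denotes the adjugate matrix.

The algebra $\cA$ is closed under the operators $x_j\partial_j=t_j(1-t_j)\partial_{t_j}$, and $x_j\partial_j\vartheta=(1-2t_j)\vartheta$. Hence all $h_i/x_i$ and $\partial_jh_i$ lie in $\vartheta\cA$, and they are $O(\delta\vartheta)$ uniformly outside $K$. Expanding $(x+h)^y=x^y\prod_i(1+h_i/x_i)^{y_i}$, we obtain
\begin{equation}\label{eq:flat}
\hat\phi=f/q+\vartheta\zeta,\qquad\text{where }\zeta\in\cA^n\text{ and }\zeta=O(\delta)\text{ uniformly outside }K.
\end{equation}
The image of $Dh$ lies in $\cS$. So $I+Dh$ and its adjugate preserve $\cS$, and $\det(I+Dh)$ equals the determinant of the restriction to $\cS$. In particular, $\hat\phi$ takes values in $\cS$. It vanishes when $u\in\cS^\perp$, because $h$ and $f$ vanish there.

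Let $\delta$ be small. On $\cP$, the ratios $\Phi_i/x_i$ and the Jacobian determinant of $\Phi$ are uniformly close to those of $\Phi_0$, so they lie between positive constants. Thus $\Phi$ restricts to a proper local diffeomorphism of the convex set $\cP$, which is therefore a diffeomorphism. Moreover,
\begin{equation}\label{eq:pull}
\hat\phi=q^{-1}\det(D\Phi)\,\Phi^*f\qquad\text{on }\cP.
\end{equation}
By Lemma~\ref{lem:gms} and \eqref{eq:flat}, we have $u\cdot\hat\phi<0$ on $\cP$ outside a compact set that does not depend on $\delta$. On that compact set, $\hat\phi$ is $C^1$-close to $q^{-1}\det(D\Phi_0)\,\Phi_0^*f$, and it vanishes at $x^*$. So we can fix $\delta$ such that $L$ is a nondegenerate Lyapunov function for $\hat\phi$ on $\cP$.

\emph{Step 2: a correction on the other classes.} By Lemma~\ref{lem:gms} and \eqref{eq:flat}, there is a $\varrho>0$ such that $u\cdot\hat\phi\le-1$ at all points of $\rrpp^n$ with $|u|_\cS\ge\varrho$.

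The field $\hat\phi$ has bounded derivatives with respect to $u$, takes values in $\cS$, and vanishes for $u\in\cS^\perp$. So $u\cdot\hat\phi$ is a quadratic form in the projection of $u$ to $\cS$, with coefficients that are bounded continuous functions of $u$. By Step~1, this form is negative definite at $u=0$, and $u\cdot\hat\phi<0$ on $\cP\setminus\{x^*\}$. Hence there are $c,c'>0$ and an open neighborhood $O\subseteq\rrpp^n$ of the compact set $\cP\cap\{|u|_\cS\le\varrho\}$ such that
\begin{equation}\label{eq:bounds}
u\cdot\hat\phi\le-c|u|_\cS^2\quad\text{on }O,\qquad u\cdot\hat\phi\le c'|u|_\cS^2\quad\text{on }\rrpp^n .
\end{equation}

Let $Z$ be the closure of $\{|u|_\cS\le\varrho\}\setminus O$ in $\cX$. For nonzero $w\in\cS^\perp$, let $\omega_w\in\cA$ be the polynomial $w\cdot(x-x^*)$ divided by the sum of the monomials that occur in it. It vanishes on $\cP$. We claim that for every $\xi\in Z$, some $\omega_w(\xi)$ is nonzero.

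If $\xi\in\rrpp^n$, this holds because $\xi\notin\cP$. Otherwise, take a sequence with $|u_\nu|_\cS\le\varrho$ that converges to $\xi$, and let $w=v_1$ be its leading direction from Lemma~\ref{lem:scales}. Then $w\in\cS^\perp$. The terms of $w\cdot(x-x^*)$ of highest $w$-degree have positive coefficients. Indeed, they are the terms $w_ix_i$ with $w_i$ maximal if some $w_i>0$, and the constant $-w\cdot x^*$ otherwise. The remaining terms are negligible along the sequence, so $\omega_w(\xi)>0$.

By compactness, a finite sum $\omega$ of squares $\omega_w^2$ is positive on $Z$. (If $\cS=\rr^n$, then $Z=\emptyset$ and $\omega=0$.) Put
\[
\sigma=\prod_{z\in B_\cS}(1-\tau_z^2),\qquad\phi=\hat\phi+M\sigma\omega\,g_\cS\in\cA^n .
\]
Then $\phi=\hat\phi$ on $\cP$. For $v\notin\cS^\perp$ we have $\sigma_v=\vartheta_v=0$, so $\phi_v=(f/q)_v$, and condition (i) of Corollary~\ref{cor:coercive} holds. The function $\sigma\omega\,u\cdot g_\cS$ is nonpositive everywhere, and on $Z\cap\rrpp^n$ it is at most a negative constant times $|u|_\cS^2$. By \eqref{eq:bounds} and the choice of $\varrho$, condition (ii) holds for large $M$.

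\emph{Step 3: conclusion.} By Corollary~\ref{cor:coercive}, the field $g=p\phi$ is balanced at $x^*$ for some $p\in\cR_+$. By (ii) its values span $\cS$, so $\cS$ is its stoichiometric subspace. By \eqref{eq:pull}, the identity \eqref{eq:rt} holds with $r=p\det(D\Phi)/q$.
\end{proof}

\begin{remark}\label{rem:five}
If $\dim\cS=5$, add one species and consider
\[
\dot x=(1+x_{n+1})f_{(G,\kappa)}(x),\qquad\dot x_{n+1}=(1-x_{n+1})\sum_{\text{sources }y}x^y .
\]
This system is generated by two copies $G\times\{0,1\}$ of $G$, joined by the edges $(y,0)\rightleftarrows(y,1)$ at the sources. That network satisfies (SE), and its stoichiometric subspace $\cS\times\rr$ has dimension six. The $x$-component of a solution follows an orbit of the original system, at no smaller speed. If $x^*$ is linearly stable and attracts $\cP$, then $(x^*,1)$ is linearly stable and attracts $\cP\times\rrpp$. So the extended system is rationally toric on $\cP\times\rrpp$.
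\end{remark}

\section{Examples}\label{sec:examples}

In the first two examples we substitute $u=(a+b,a-b)$ and write $\chi(t)=\sinh(t)/t$. This function is positive, even, and strictly increasing in $|t|$.

\subsection{The partly reversible square}\label{sec:square}

The system of Example~\ref{ex:running} has the unique positive equilibrium $\one$, and
\[
u\cdot f(e^u)=-2e^a\bigl(2a^2\chi(a)+k\,b(b-a)\chi(b)\bigr).
\]
The second summand is negative only if $|b|<|a|$, and then the bracket exceeds $\chi(b)(2a^2-kab+kb^2)$. The form $2a^2-kab+kb^2$ is also the quadratic part of the bracket. It is positive definite for $k<8$, semidefinite and degenerate for $k=8$, and indefinite for $k>8$. Hence $L$ is a strict Lyapunov function exactly when $k\le8$. By Theorem~\ref{thm:se}, the system is orbitally toric exactly when $k<8$.

For arbitrary rate constants, the equations are
\[
\dot x_1=\kappa_1-\kappa_3x_1x_2,\qquad\dot x_2=\kappa_2x_1-\kappa_5x_1x_2+\kappa_6-\kappa_4x_2 .
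\]
The equilibrium is globally attracting \cite[Section~7.2]{BCHJR}. The Jacobian has negative trace and determinant $\kappa_3(\kappa_2x_1+\kappa_4x_2)>0$. By Theorem~\ref{thm:rational}, the system is rationally toric for all rate constants. For comparison, \cite{BCHJR} estimates that $\Kdt(G)$ fills about $58\%$ of the simplex of rate constants.

\subsection{The irreversible square}

Let $G$ be the cycle $\mathsf0\to\X_1\to\X_1+\X_2\to\X_2\to\mathsf0$, with rate constants $\kappa_1,\dots,\kappa_4$ in this order. By \cite{CJY}, it suffices to look for toric realizations on the source vertices, and $G$ is the only realization there. So $\Kdt(G)=\Kt(G)$ is the hypersurface $\kappa_2\kappa_4=\kappa_1\kappa_3$.

The flux at the equilibrium is $\beta=\kappa_1(1,\rho,1,\rho)$, where $\rho^2=\kappa_2\kappa_4/(\kappa_1\kappa_3)$, and
\[
u\cdot f^\beta(e^u)=-2\kappa_1e^a\bigl(a(a+b)\chi(a)+\rho\,b(b-a)\chi(b)\bigr).
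\]
The summand with the larger value of $\chi$ is nonnegative. So the bracket is at least $\min(\chi(a),\chi(b))$ times its quadratic part $a^2+(1-\rho)ab+\rho b^2$. This form is positive definite exactly when $\rho^2-6\rho+1<0$. Theorem~\ref{thm:se} gives
\[
\Kot(G)=\Bigl\{\kappa\in\rrpp^4\Bigm|17-12\sqrt2<\tfrac{\kappa_2\kappa_4}{\kappa_1\kappa_3}<17+12\sqrt2\Bigr\}.
\]

\subsection{An obstruction at infinity}

Theorem~\ref{thm:se} does not extend to all reversible networks. Let $P=1+x_1^2+x_1^3+x_1^5$ and
\[
f(x)=\bigl(1-x_1,\;\;(1-x_2)P+\tfrac12x_1^2(x_1-1)\bigr).
\]
This field is generated by $\mathsf0\rightleftarrows\X_1$ and $j\X_1\rightleftarrows j\X_1+\X_2$ for $j=0,2,3,5$. Its only positive equilibrium is $\one$. With $u=\log x$, we have
\[
u_2(x_2-1)\ge\tfrac12\min(|u_2|,u_2^2),\qquad u_1(x_1-1)\ge\frac{(x_1-1)^2}{\max(1,x_1)}\ge\frac{x_1^4(x_1-1)^2}{P}.
\]
For $|u_2|\ge1$ we get $u\cdot f<0$, since $x_1^2|x_1-1|<P$. For $|u_2|\le1$, the inequality of arithmetic and geometric means gives $u\cdot f\le-\frac34u_1(x_1-1)-\frac14Pu_2^2$. So $L$ is a nondegenerate Lyapunov function. However, the degree $3$ is fast for $v=(1,0)$, and $f_3=(0,\,x_1^3(\frac32-x_2))$ does not vanish at $\one$. Thus (C2) fails, and $f$ is not orbitally toric.

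\section{Discussion}\label{sec:discussion}

For weakly reversible networks and almost all rate constants, vertex balance up to a change of time is necessary as well as sufficient for the decrease of the Horn--Jackson function. Under (SE), vertex balance up to a rational change of coordinates and time is necessary as well as sufficient for linear stability together with global attraction, with one extra species in dimension five. Once $x^*$ and the support of $p$ are fixed, the search for $p$ and for a vertex-balanced flux is a linear feasibility problem, by \cite{CJY}. The flux cone of \cite{BCHJR} corresponds to $p=1$, and Theorem~\ref{thm:criterion} identifies what these linear problems capture as the support grows.

Three questions remain open. First, our proofs use compactness and give no bound on the degrees of $p$ or $\Phi$. Second, we do not know whether the extra species in Remark~\ref{rem:five} is needed; Lemma~\ref{lem:smooth} would hold in dimension five if pseudo-isotopy implied isotopy on the four-sphere. Third, we have not extended Theorem~\ref{thmB} to all weakly reversible networks. The last example suggests that such an extension would need hypotheses on the fast subsystems.

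\begin{thebibliography}{99}
\small

\bibitem{And} D.~F. Anderson, \emph{A proof of the global attractor conjecture in the single linkage class case}, SIAM J. Appl. Math. \textbf{71} (2011).

\bibitem{ACKN} D.~F. Anderson, D.~Cappelletti, J.~Kim and T.~D. Nguyen, \emph{Tier structure of strongly endotactic reaction networks}, Stochastic Process. Appl. \textbf{130} (2020).

\bibitem{BCHJR} B.~Boros, G.~Craciun, O.~Henriksson, J.~Jin and D.~Rojas La Luz, \emph{A flux-based approach for analyzing the disguised toric locus of reaction networks}, arXiv:2510.03621.

\bibitem{BCY} B.~Boros, G.~Craciun and P.~Y. Yu, \emph{Weakly reversible mass-action systems with infinitely many positive steady states}, SIAM J. Appl. Math. \textbf{80} (2020).

\bibitem{BCS} L.~Brustenga i Moncus\'{\i}, G.~Craciun and M.-S. Sorea, \emph{Disguised toric dynamical systems}, J. Pure Appl. Algebra \textbf{226} (2022).

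\bibitem{BSS} S.~Burgdorf, C.~Scheiderer and M.~Schweighofer, \emph{Pure states, nonnegative polynomials and sums of squares}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem{Cerf68} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.

\bibitem{Cerf70} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem{Cra} G.~Craciun, \emph{Toric differential inclusions and a proof of the global attractor conjecture}, arXiv:1501.02860.

\bibitem{CJY} G.~Craciun, J.~Jin and P.~Y. Yu, \emph{An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems}, SIAM J. Appl. Math. \textbf{80} (2020).

\bibitem{CNP} G.~Craciun, F.~Nazarov and C.~Pantea, \emph{Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math. \textbf{73} (2013).

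\bibitem{EMT} M.~Einsiedler, R.~Mouat and S.~Tuncel, \emph{When does a submodule of $(\rr[x_1,\dots,x_k])^n$ contain a positive element?}, Monatsh. Math. \textbf{140} (2003).

\bibitem{Fei} M.~Feinberg, \emph{Foundations of Chemical Reaction Network Theory}, Springer, 2019.

\bibitem{GMeS} D.~Geiger, C.~Meek and B.~Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. \textbf{34} (2006).

\bibitem{GMS} M.~Gopalkrishnan, E.~Miller and A.~Shiu, \emph{A geometric approach to the global attractor conjecture}, SIAM J. Appl. Dyn. Syst. \textbf{13} (2014).

\bibitem{GK} A.~N. Gorban and V.~N. Kolokoltsov, \emph{Generalized mass action law and thermodynamics of nonlinear Markov processes}, arXiv:1504.08317.

\bibitem{GSW} L.~Gr\"une, E.~D. Sontag and F.~R. Wirth, \emph{Asymptotic stability equals exponential stability, and ISS equals finite energy gain---if you twist your eyes}, Systems Control Lett. \textbf{38} (1999).

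\bibitem{Han} D.~Handelman, \emph{Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~320.

\bibitem{HSSY} S.~J. Haque, M.~Satriano, M.-S. Sorea and P.~Y. Yu, \emph{The disguised toric locus and affine equivalence of reaction networks}, arXiv:2205.06629.

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. \textbf{47} (1972).

\bibitem{JS} M.~D. Johnston and D.~Siegel, \emph{Linear conjugacy of chemical reaction networks}, arXiv:1101.1663.

\bibitem{KS} M.~D. Kvalheim and E.~D. Sontag, \emph{Global linearization of asymptotically stable systems without hyperbolicity}, arXiv:2502.07708.

\bibitem{MDR} S.~M\"uller, A.~Deshpande and G.~Regensburger, \emph{Disguised complex balance via positive algebraic geometry}, arXiv:2607.04810.

\bibitem{OAI} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, 2026, \texttt{github.com/openai/math}.

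\bibitem{Pol} G.~P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928).

\bibitem{Sma} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959).

\bibitem{Yu} P.~Y. Yu, \emph{Global stability of perturbed complex-balanced systems}, arXiv:2210.13633.

\end{thebibliography}

\end{document}
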